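\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
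\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\FG}{FG}
\DeclareMathOperator{\FR}{FR}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rot}{rot}
\newcommand{\outr}[1]{\Out_{\mathrm r}(#1)}
\newcommand{\outrel}[2]{\Out(#1\text{ \rm rel }#2)}
\newcommand{\autrel}[2]{\Aut(#1\text{ \rm rel }#2)}

\title{Automorphisms of graphs of groups\\ with virtually cyclic edge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every finitely presented one-ended group, we give an exact sequence describing the outer automorphisms that act by conjugation on the vertex groups of the JSJ decomposition over virtually cyclic subgroups. Torsion is allowed and nothing is assumed about centralizers. This solves a problem of Ascari, Casals-Ruiz and Kazachkov. When no edge group is conjugate to a proper subgroup of itself, we decompose this group of automorphisms further, into centralizers, virtually abelian groups and Fouxe-Rabinovitch groups; if the edge groups are also cyclic, we show that it is virtually generated by Dehn twists. Generation by twists fails in general: we construct a generalized Baumslag-Solitar group whose outer automorphism group has a homomorphism onto $\bbZ$ that vanishes on all Dehn twists.
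\end{abstract}

\section{Introduction}

The automorphisms of a one-ended group are closely tied to its splittings. For a torsion-free one-ended hyperbolic group $G$, Rips and Sela proved that Dehn twists generate a finite index subgroup of $\Out(G)$ \cite{RS94}, and Sela used the JSJ decomposition to show that $\Out(G)$ is virtually an extension of a product of mapping class groups by a free abelian group \cite{Sel97}. Levitt treated hyperbolic groups with torsion \cite{Lev05}, and Guirardel and Levitt treated relatively hyperbolic groups \cite{GL15}. These structure theorems rest on a splitting that is invariant under all automorphisms, whose stabilizer can be analysed as in \cite{BJ96,Lev05}.

Without hyperbolicity, there may be no invariant JSJ tree. This already happens for generalized Baumslag-Solitar groups (GBSs), the fundamental groups of finite graphs of infinite cyclic groups; see \cite{Lev07,Cla09}, and \cite{AHV26} for HNN extensions of abelian groups of higher rank. Ascari, Casals-Ruiz and Kazachkov \cite{ACK25} showed that, for a large class of groups, GBSs account for the whole difficulty. They consider one-ended graphs of groups with infinite cyclic edge groups, whose vertex groups are finitely presented, torsion-free, and have cyclic centralizers. Their main theorem is an exact sequence
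\[
1\to Z\to\prod_\rho C_G(\rho)\to\outr{G}\to\outr{G_1}\times\dots\times\outr{G_s}\times(D_\infty)^t\to1,
\]
where $\outr G$ is the group of outer automorphisms acting by conjugation on each JSJ vertex group, the $G_i$ are GBSs, and $Z$ is free abelian of finite rank. They ask for an analogue with virtually cyclic edge groups, and for the assumptions on centralizers that it would require \cite[Problem 1.2]{ACK25}. They single out the case of hyperbolic vertex groups.

\medskip

We show that the analogue holds with no assumption at all. Let $G$ be any finitely presented one-ended group, and let $J$ be a minimal JSJ tree of $G$ over virtually cyclic subgroups. Call a vertex of $J$ \emph{large} if its stabilizer is not two-ended. The first result, which extends the preliminary sequences of \cite{ACK25}, locates $\outr G$ inside $\Out(G)$. Here $\MCG(G_v)\le\Out(G_v)$ consists of the classes acting by conjugation on each incident edge group.

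\begin{introthm}\label{thm:A}
There are subgroups $\outr G\le\Out_1(G)\le\Out_0(G)\le\Out(G)$ such that $\Out_0(G)$ has finite index in $\Out(G)$, the quotient $\Out_1(G)/\outr G$ is finitely generated and virtually abelian, and there is an exact sequence
\[
1\to\Out_1(G)\to\Out_0(G)\xrightarrow{\eta}\prod_{v\text{ large}}\Out(G_v).
\]
The product runs over orbits of large vertices, and the image of $\eta$ contains $\prod\MCG(G_v)$.
\end{introthm}

If $J$ is a point then $\outr G$ is trivial, so suppose it is not. The edges of $J$ whose stabilizers lie in a given commensurability class form a subtree, called a \emph{cylinder} \cite{GL11}. Let $Y_1,\dots,Y_k$ represent the orbits of cylinders. We call their stabilizers $G_1,\dots,G_k$ the \emph{cores} of $G$; they are commensurators of edge groups. Let $\cV$ represent the orbits of vertices that lie in at least two cylinders. Let $\cP$ be the finite family of groups $G_v\cap G_Y$, one for each orbit of pairs consisting of such a vertex $v$ and a cylinder $Y\ni v$. Write $\outrel{G_i}{Y_i}$ for the group of outer automorphisms of $G_i$ acting by conjugation on each vertex stabilizer of $Y_i$.

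\begin{introthm}\label{thm:B}
Let $G$ be a finitely presented one-ended group whose JSJ tree is not a point. There is an exact sequence
\[
1\to Z\to\prod_{P\in\cP}C_G(P)\xrightarrow{\tau}\outr G\xrightarrow{\sigma}\prod_{i=1}^k\outrel{G_i}{Y_i}\to1,
\]
where $Z$ is central and isomorphic to $\big(\prod_{v\in\cV}Z(G_v)\times\prod_iZ(G_i)\big)/Z(G)$.

Suppose moreover that
\begin{itemize}
\item[$(*)$] for each edge $e$ of $J$ and each endpoint $v$ of $e$, the commensurator of $G_e$ in $G_v$ is two-ended.
\end{itemize}
Then $Z$ is finitely generated and each $G_i$ is the fundamental group of a finite graph of two-ended groups. The factor $\outrel{G_i}{Y_i}$ is trivial if $G_i$ is two-ended, virtually cyclic if $G_i$ is virtually $\bbZ^2$, and equal to $\outr{G_i}$ otherwise.
\end{introthm}

The commensurators in $(*)$ are the vertex groups of the graphs of groups $Y_i/G_i$, so $(*)$ is exactly the condition for these to be graphs of two-ended groups. Under the hypotheses of \cite{ACK25}, the cores are the GBSs of that paper (Remark \ref{rem:ACK}). For hyperbolic vertex groups, possibly with torsion, we obtain the following.

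\begin{introcor}\label{cor:C}
Let $G$ be the fundamental group of a finite graph of hyperbolic groups with virtually cyclic edge groups. Suppose that $G$ is one-ended and not virtually $\bbZ^2$. Then $(*)$ holds, the flexible vertex groups of $J$ are finite-by-{\rm(}hyperbolic $2$-orbifold{\rm)} groups, and a finite index subgroup $\Out_2(G)$ of $\Out(G)$ fits into an exact sequence
\[
1\to\Out_1(G)\to\Out_2(G)\to\prod_{v\text{ flexible}}\MCG(G_v)\to1.
\]
\end{introcor}

Like the theorem of \cite{ACK25}, Theorem \ref{thm:B} leaves the automorphisms of the cores undescribed. One would like to express them through familiar groups and, as in the theorem of Rips and Sela, to generate them by Dehn twists. We can do this under one hypothesis. Recall that the \emph{Fouxe-Rabinovitch group} $\FR(Q)$ of a free product $Q=Q_1*\dots*Q_p*F_r$ consists of the outer automorphisms acting by conjugation on each $Q_i$.

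\begin{introthm}\label{thm:D}
Let $G$ be a finitely presented one-ended group. Suppose that no edge stabilizer of $J$ is conjugate to a proper subgroup of itself; this holds if $G$ contains no $\BS(1,n)$ with $n\ge2$.
\begin{enumerate}
\item The group $\outr G$ has a finite subnormal series in which each factor is
\begin{enumerate}
\item a quotient of a finite product of centralizers $C_H(P)$ by a central subgroup, or
\item virtually abelian, or
\item a finite index subgroup of the Fouxe-Rabinovitch group of a free product decomposition of $N_H(C)/C$.
\end{enumerate}
Here $H$ is the fundamental group of a connected subgraph of $J/G$, the group $C$ is one of its edge groups, and $C\le P\le H$.
\item If the edge stabilizers are cyclic, for instance if $G$ is torsion-free, then Dehn twists over infinite cyclic subgroups generate a finite index subgroup of $\outr G$.
\end{enumerate}
\end{introthm}

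The closest earlier results that we know are Levitt's description of $\Out(G)$ for unimodular GBSs \cite{Lev07} and Carette's for splittings over finite groups \cite{Car11}. Our last theorem shows that the hypothesis of Theorem \ref{thm:D} cannot be dropped from (2), even for GBSs.

\begin{introthm}\label{thm:E}
Let $x=210$, $y=330$, and let $G$ be the GBS
\[
G=\gen{\,a,t_1,t_2,t_3\mid t_1^{-1}a^2t_1=a^{2x},\ \ t_2^{-1}a^3t_2=a^{3xy},\ \ t_3^{-1}a^5t_3=a^{5y}\,}.
\]
There is a homomorphism $\rot:\Out(G)\to\bbZ$ that maps $\outr G$ onto $\bbZ$ and vanishes on every Dehn twist of every splitting of $G$, over any subgroup. In particular, neither $\Out(G)$ nor $\outr G$ is virtually generated by Dehn twists.
\end{introthm}

Fioravanti \cite{Fio26} found special groups for which virtual generation by Dehn twists fails; there the cause is the action of automorphisms on certain abelian subgroups. The obstruction in Theorem \ref{thm:E} is instead the winding number of a path in $\mathrm{GL}_2(\bbR)$ built from Fox derivatives. We do not determine all obstructions, and the following remains open.

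\begin{prob}
Describe the quotient of $\Out(G)$ by the subgroup generated by Dehn twists, for an arbitrary GBS $G$. Is it finitely generated?
\end{prob}

\textbf{Organization of the paper.} Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:cyl} proves an exact sequence for a general tree with cylinders. Section \ref{sec:oneended} contains the proofs of Theorems \ref{thm:A} and \ref{thm:B} and of Corollary \ref{cor:C}. Theorem \ref{thm:D} is proved in Section \ref{sec:cores}, and Theorem \ref{thm:E} in Section \ref{sec:rot}.

\section{Preliminaries}\label{sec:prelim}

We write $\ad_x(g)=xgx^{-1}$. Virtually cyclic groups may be finite. Actions on trees are simplicial, without inversions, and have finitely many orbits of edges.

\subsection{Graphs of groups}

We follow \cite{Ser80} and the notation of \cite{ACK25}. The \emph{universal group} $\FG(\cG)$ of a graph of groups $\cG$ is generated by the vertex groups and the edges, subject to the relations $\bar e=e^{-1}$ and $\psi_{\bar e}(g)e=e\psi_e(g)$, where $\psi_e$ embeds $G_e$ in the group at the terminal vertex of $e$. Let $\pi(u,u')$ be the set of elements $g_0e_1g_1\cdots e_ng_n$ read along a path from $u$ to $u'$. For a base vertex $b$, the fundamental group is $G=\pi(b,b)$. The vertices of the Bass-Serre tree are the cosets $\gamma G_u$ with $\gamma\in\pi(b,u)$, and $\gamma G_u$ has stabilizer $\gamma G_u\gamma^{-1}$.

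\subsection{Relative automorphisms and Dehn twists}

For a $G$-tree $T$, let $\autrel GT$ be the group of automorphisms that agree with some inner automorphism on each vertex stabilizer, and let $\outrel GT$ be its image in $\Out(G)$. These groups depend only on the elliptic subgroups of $T$.

Let $e$ be an edge of a graph of groups, and let $z$ be an element of its terminal vertex group that centralizes the edge group. Sending $e$ to $ez$ and fixing the other generators defines an outer automorphism of $G$, called a \emph{Dehn twist over $G_e$}. After collapsing the other edges, a twist is represented by an automorphism $D$ of one of two forms, with $z\in C_A(C)$:
\begin{itemize}
\item $G=A*_CB$, and $D$ is the identity on $A$ and $\ad_z$ on $B$;
\item $G=A*_C$ with stable letter $t$, and $D$ is the identity on $A$ and sends $t$ to $zt$.
\end{itemize}
We use three standard facts about a vertex $v$; see \cite[Sections 2 and 3]{Lev05}.
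\begin{description}
\item[Extension.] An automorphism representing a class in $\MCG(G_v)$ extends to an automorphism of $G$ that acts by conjugation on the vertex stabilizers outside the orbit of $v$.
\item[Refinement.] The vertex $v$ can be replaced by any splitting of $G_v$ in which the incident edge groups are elliptic. A Dehn twist of that splitting then extends, in the sense above, to a Dehn twist of $G$ over the same subgroup.
\item[Vertex relation.] Twisting all the edges ending at $v$ by the same $z\in Z(G_v)$ is trivial in $\Out(G)$.
\end{description}

\subsection{JSJ decompositions}

A subgroup of $G$ is \emph{universally elliptic} if it is elliptic in every splitting of $G$ over virtually cyclic subgroups. Consider the splittings over virtually cyclic subgroups whose edge stabilizers are universally elliptic. A \emph{JSJ tree} is one of these that dominates all the others. If $G$ is finitely presented, then a JSJ tree $J$ exists \cite[Theorem 2.16]{GL17}. Its set of elliptic subgroups is independent of $J$, hence invariant under $\Aut(G)$, so $\outr G=\outrel GJ$ is a well-defined normal subgroup of $\Out(G)$. We take $J$ minimal. If $G$ is one-ended, the edge stabilizers of $J$ are then two-ended.

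A vertex is \emph{rigid} if its stabilizer is universally elliptic, and \emph{flexible} otherwise. By refinement, a rigid vertex group has no nontrivial splitting over a virtually cyclic subgroup in which the incident edge groups are elliptic. If $G$ is finitely presented and one-ended, a flexible vertex group is either virtually $\bbZ^2$ or quadratically hanging with finite fibre \cite[Theorem 6.5]{GL17}. In the second case it maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold.

\section{Relative automorphisms and cylinders}\label{sec:cyl}

In this section $G$ is any group acting on a tree $T$ with at least one edge. The tools are the tree of cylinders of Guirardel and Levitt \cite{GL11}, and Levitt's device of recording an automorphism of a vertex group together with its conjugators on the edge groups \cite[Section 4]{Lev05}. The strategy is that of \cite{ACK25}, with cylinders in place of their computations with roots.

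\subsection{The tree of cylinders}

\begin{defn}
An equivalence relation $\sim$ on the set $\cE$ of edge stabilizers of $T$ is \textbf{admissible} if:
\begin{enumerate}
\item it is invariant under every automorphism of $G$ that preserves $\cE$;
\item $A\le B$ implies $A\sim B$;
\item the edges whose stabilizers lie in a given class form a subtree, called a \textbf{cylinder}.
\end{enumerate}
\end{defn}

Fix an admissible relation, and let $V_0$ be the set of vertices lying in at least two cylinders. The \emph{tree of cylinders} $T_c$ has a vertex for each $v\in V_0$ and for each cylinder $Y$, and an edge from $v$ to $Y$ whenever $v\in Y$. Two edges of $Y$ in the same $G$-orbit are in the same $G_Y$-orbit, so $Y/G_Y$ is finite.

\begin{lem}\label{lem:cyl}
Let $v\in V_0$, let $Y$ be a cylinder containing $v$, and let $P=G_v\cap G_Y$.
\begin{enumerate}
\item The group $G_v$ fixes no other vertex of $T$, and so is its own normalizer.
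\item We have $C_G(P)\le G_Y$ and $Z(G_v)\le P$.
\item Each $\theta\in\autrel GT$ permutes the cylinders, with $\theta(gY')=\theta(g)\,\theta(Y')$ for all $g \in G$ and all cylinders $Y'$. If $\theta=\ad_x$ on the stabilizer of some vertex of $Y'$, then $\theta(Y')=xY'$.
\end{enumerate}
\end{lem}
\begin{proof}
If $G_v$ fixed an edge at $v$, then all edges at $v$ would lie in the cylinder of that edge. This proves (1). Let $e$ be an edge of $Y$ at $v$. If $g$ centralizes $P$, then $G_{ge}=G_e$, so $gY=Y$. This applies in particular to $g\in Z(G_v)$, and (2) follows. Finally, if $\theta=\ad_x$ on $G_w$, then $\theta(G_f)=G_{xf}$ for every edge $f$ at $w$. Hence $\theta^{\pm1}$ preserves $\cE$ and permutes its equivalence classes, which gives (3).
\end{proof}

\subsection{The exact sequence}

Let $\cS=T_c/G$ be the quotient graph of groups. We denote its vertices by $v$ or $Y$ according to their type, and by $u$ when the type is irrelevant. We orient each edge $\eps$ from its vertex $v$ to its vertex $Y$, and regard its group $P_\eps$ as a subgroup of $G_Y$. Thus $\eps P_\eps\eps^{-1}\le G_v$, and $P_\eps$ is the stabilizer in $G_Y$ of a vertex of the cylinder. By Lemma \ref{lem:cyl}(2), the centralizer of $P_\eps$ in $G_Y$ is its centralizer in $G$; we denote it by $C(P_\eps)$.

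\begin{thm}\label{thm:sequence}
There is an exact sequence
\[
1\to Z(G)\to\prod_{u}Z(G_u)\to\prod_\eps C(P_\eps)\xrightarrow{\tau}\outrel GT\xrightarrow{\sigma}\prod_Y\outrel{G_Y}Y\to1,
\]
with products over vertices and edges of $\cS$. The map $\tau$ is given by Dehn twists of $\cS$ and has central kernel, and $\sigma$ is given by restriction.
\end{thm}
\begin{proof}
Let $\cA$ be the group of automorphisms $\Theta$ of $\FG(\cS)$ that are the identity on each $G_v$, restrict to some $\alpha_Y\in\autrel{G_Y}Y$ on each $G_Y$, and send each $\eps$ to $\eps c_\eps$ with $c_\eps\in G_Y$. Families $(\alpha_Y)$ and $(c_\eps)$ define an element of $\cA$ exactly when
\[
\alpha_Y(g)=c_\eps^{-1}gc_\eps\qquad\text{for every edge $\eps$ ending at $Y$ and all $g\in P_\eps$};
\]
the inverse is then given by $(\alpha_Y^{-1})$ and $(\alpha_Y^{-1}(c_\eps)^{-1})$. Since $P_\eps$ is a vertex stabilizer of $Y$, suitable $c_\eps$ exist for every family $(\alpha_Y)$. So we have an exact sequence
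\begin{equation}\label{eq:A}
1\to\prod_\eps C(P_\eps)\to\cA\to\prod_Y\autrel{G_Y}Y\to1.
\end{equation}
A vertex of $T$ outside $V_0$ lies in a unique cylinder, which its stabilizer preserves. Hence restriction to $G=\pi(b,b)$ defines a homomorphism $\lambda:\cA\to\outrel GT$. Choose elements $\gamma_u\in\pi(b,u)$ with $\gamma_b=1$, and let $\tilde u=\gamma_uG_u$ be the corresponding vertices of $T_c$.

SURJECTIVITY OF $\lambda$: Let $\theta\in\autrel GT$. Choose $x_v\in G$ such that $\theta=\ad_{x_v}$ on the stabilizer of $\tilde v$. By Lemma \ref{lem:cyl}(3), we can choose $x_Y\in G$ with $\theta(\tilde Y)=x_Y\tilde Y$. Put
\[
\Theta(\gamma)=(x_u\gamma_u)^{-1}\,\theta(\gamma_u\gamma\gamma_{u'}^{-1})\,(x_{u'}\gamma_{u'})\qquad\text{for }\gamma\in\pi(u,u').
\]
This formula is multiplicative, so it defines an endomorphism of $\FG(\cS)$. It is the identity on each $G_v$, and it equals $\ad_{x_b}^{-1}\circ\theta$ on $G$.

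The automorphism $\ad_{x_Y}^{-1}\circ\theta$ preserves $\tilde Y$, and hence the stabilizer of $\tilde Y$. On the stabilizer of any vertex of $\tilde Y$ it is conjugation by some element, and this element preserves $\tilde Y$ by Lemma \ref{lem:cyl}(3). Thus $\Theta$ restricts to an element of $\autrel{G_Y}Y$.

For an edge $\eps$ from $v$ to $Y$, set $g=\gamma_v\eps\gamma_Y^{-1}$. The cylinder $g\tilde Y=\gamma_v\eps G_Y$ contains $\tilde v$, so
\[
x_vg\tilde Y=\theta(g\tilde Y)=\theta(g)x_Y\tilde Y.
\]
This says that $\Theta(\eps)\in\eps G_Y$. Therefore $\Theta\in\cA$, and $\lambda(\Theta)=[\theta]$.

KERNEL OF $\lambda$: Let $\mathbf g=(g_u)$ be a family with $g_v\in Z(G_v)$ and $g_Y\in G_Y$. Define $\Theta_{\mathbf g}(\gamma)=g_u\gamma g_{u'}^{-1}$ for $\gamma\in\pi(u,u')$. By Lemma \ref{lem:cyl}(2), this is the element of $\cA$ with
\begin{equation}\label{eq:inner}
\alpha_Y=\ad_{g_Y},\qquad c_\eps=(\eps^{-1}g_v\eps)\,g_Y^{-1},
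\end{equation}
and it lies in $\ker\lambda$. Conversely, suppose that $\Theta\in\cA$ equals $\ad_g$ on $G$. Put $g_u=\Theta(\gamma_u)^{-1}g\gamma_u\in\pi(u,u)$. Then $\Theta(\gamma)=g_u\gamma g_{u'}^{-1}$ for all $\gamma\in\pi(u,u')$. In particular $g_v$ centralizes $G_v$, so $g_v\in Z(G_v)$ by Lemma \ref{lem:cyl}(1). If $\eps$ is an edge ending at $Y$, the equation $\eps c_\eps=g_v\eps g_Y^{-1}$ gives $g_Y\in G_Y$; if there is no such edge, then $G_Y=G$. So $\Theta=\Theta_{\mathbf g}$.

CONCLUSION: By \eqref{eq:inner}, the kernel of $\lambda$ maps onto $\prod\Inn(G_Y)$ in \eqref{eq:A}. It meets $\prod C(P_\eps)$ in the set of $\Theta_{\mathbf g}$ with $\mathbf g\in\prod Z(G_u)$. For such $\mathbf g$, the element $c_\eps$ of \eqref{eq:inner} lies in $Z(P_\eps)Z(G_Y)$, which is central in $C(P_\eps)$, and it depends multiplicatively on $\mathbf g$. Dividing \eqref{eq:A} by $\ker\lambda$ gives exactness at the last three terms.

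Finally, $\Theta_{\mathbf g}$ is the identity if and only if $g_u\gamma=\gamma g_{u'}$ for all $\gamma\in\pi(u,u')$, that is, if and only if $g_u=\gamma_u^{-1}z\gamma_u$ for some $z\in Z(G)$. Every $z\in Z(G)$ occurs, since it fixes each vertex of $V_0$ and preserves each cylinder.
\end{proof}

\section{Automorphisms of one-ended groups}\label{sec:oneended}

Let $G$ be finitely presented and one-ended, with minimal JSJ tree $J$.

\subsection{From $\Out(G)$ to the relative automorphism group}

\begin{lem}\label{lem:embeddings}
For a two-ended group $A$ there is a constant $K$ such that, for every $n$, there are at most $K$ conjugacy classes of embeddings $A\to A$ with image of index $n$. In particular $\Out(A)$ is finite.
\end{lem}
\begin{proof}
Let $F$ be the maximal finite normal subgroup of $A$, so that $A/F$ is $\bbZ$ or $D_\infty$. An infinite subgroup of $A/F$ has no nontrivial finite normal subgroup. Hence an embedding maps $F$ onto $F$, and induces an embedding of $A/F$ in itself with the same index $n$. Up to conjugation there are at most four of these. If $A$ has $d$ generators, each of them has at most $|F|^d$ lifts.
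\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The stabilizer of a large vertex fixes no edge, so it is its own normalizer. These stabilizers are precisely the maximal elliptic subgroups that are not two-ended, so $\Aut(G)$ permutes them. Let $\Out_0(G)$ be the subgroup preserving each of their finitely many conjugacy classes. Restriction defines $\eta$, and we set $\Out_1(G)=\ker\eta$. The image of $\eta$ contains $\prod\MCG(G_v)$ by extension.

It remains to study $\Out_1(G)/\outr G$; we adapt the argument given in \cite{ACK25} for cyclic vertex groups. Order the elliptic subgroups by inclusion up to conjugacy. This preorder has finitely many maximal equivalence classes, each represented by a vertex stabilizer, and every elliptic subgroup lies below one of them. Let $A_1,\dots,A_m$ be vertex stabilizers representing the two-ended maximal classes. Let $O$ be the finite index subgroup of $\Out_1(G)$ preserving each class. Then $\outr G$ is the subgroup of $O$ that acts by conjugation on every $A_i$.

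Fix $A=A_i=G_w$. Let $I$ be the set of indices $[A:gAg^{-1}]$, for those $g \in G$ with $gAg^{-1}\le A$. It is closed under multiplication; let $\gen I\le\bbQ_{>0}$ be the group it generates. If $gAg^{-1}\le A$, then $gAg^{-1}$ fixes the segment $[w,gw]$, which contains no large vertex by maximality of $A$. Computing the index along this segment, we see that it is a product of numbers $[G_v:G_e]^{\pm1}$ with $v$ not large. So only finitely many primes divide elements of $I$.

Each class in $O$ has a representative $\theta$ with $\theta(A)\le A$, and there is $h$ with $hAh^{-1}\le\theta(A)$. Thus $[A:\theta(A)]$ divides an element of $I$. If also $g\theta(A)g^{-1}\le A$, then
\[
\frac{[A:g\theta(A)g^{-1}]}{[A:\theta(A)]}=\frac{[A:ghA(gh)^{-1}]}{[A:hAh^{-1}]}\in\gen I.
\]
Hence $\theta\mapsto[A:\theta(A)]$ defines a homomorphism $\delta_i:O\to\bbQ_{>0}/\gen I$ with finitely generated image.

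Let $\theta_1,\dots,\theta_n$ represent elements of $\ker\delta_i$, with $\theta_j(A)\le A$ of index $q_j/q_j'$, where $q_j,q_j'\in I$. Compose $\theta_j$ with a conjugation that takes $A$ to a subgroup of index $q_j'\prod_{l\ne j}q_l$. Then all the groups $\theta_j(A)$ have the same index in $A$. By Lemma \ref{lem:embeddings}, the maps $\theta_j|_A$ fall into at most $K$ conjugacy classes, independently of $n$. So a finite index subgroup of $\ker\delta_i$ acts on $A$ by conjugation. It follows that $\outr G$ has finite index in $\bigcap\ker\delta_i$. Thus $O/\outr G$ is an extension of a finitely generated abelian group by a finite normal subgroup, and so is finitely generated and virtually abelian.
\end{proof}

\subsection{Reduction to the cores}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Commensurability is admissible on $J$. Indeed, nested two-ended groups are commensurable, and if $G_e$ and $G_f$ are commensurable then the infinite group $G_e\cap G_f$ fixes the segment between $e$ and $f$. The exact sequence is therefore a case of Theorem \ref{thm:sequence}.

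Assume $(*)$, and let $H=G_i$ and $Y=Y_i$. The stabilizers in $H$ of the vertices of $Y$ are the commensurators in $(*)$, so $Y/H$ is a finite graph of two-ended groups. Let $c$ be an element of infinite order in one of them. Then $H$ commensurates $\gen c$.

If $H$ is two-ended, then $\gen c$ has finite index, so $H$ fixes a vertex of $Y$ and $\outrel HY=1$. If $H$ is virtually $\bbZ^2$, choose a characteristic subgroup $L\cong\bbZ^2$ of finite index. Each class in $\outrel HY$ has a representative fixing $\gen c\cap L$ pointwise. The stabilizer of a nonzero vector in $\mathrm{GL}_2(\bbZ)$ is virtually cyclic. The automorphisms that are trivial on $L$ have finite image in $\Out(H)$, because $H^1(H/L,L)$ is finite. So $\outrel HY$ is virtually cyclic.

Suppose that $H$ is of neither type. Then it has no nontrivial action on a line with virtually cyclic edge stabilizers. If $c$ were hyperbolic in a splitting of $H$ over virtually cyclic subgroups, then $H$ would preserve its axis, which is impossible. So all vertex stabilizers of $Y$ are universally elliptic in $H$. Therefore $Y$ is a JSJ tree of $H$, and $\outrel HY=\outr H$. For the same reason, every central element of $H$ is elliptic in $Y$. It therefore fixes the minimal subtree pointwise, so $Z(H)$ lies in a two-ended group.

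In all three cases $Z(H)$ is finitely generated. So is each $Z(G_v)$ with $v\in\cV$, by Lemma \ref{lem:cyl}(2). Hence $Z$ is finitely generated.
\end{proof}

\begin{remark}\label{rem:ACK}
In a torsion-free group with cyclic centralizers, the commensurator of a nontrivial cyclic subgroup is the maximal cyclic subgroup containing it. So in the setting of \cite{ACK25}, the graphs $Y_i/G_i$ are the components of their GBS core, and $\cP$ corresponds to their non-cyclic roots. Theorem \ref{thm:B} also identifies their kernel: it is $\prod Z(G_i)$ when $\cV\neq\emptyset$. One small correction is needed. A core isomorphic to $\bbZ^2$ contributes $D_\infty$, but a Klein bottle core contributes a finite group, since its whole outer automorphism group has order $4$.
\end{remark}

\begin{remark}
With torsion, the cores need not be virtually GBSs, even under $(*)$. The group
\[
\gen{\,a,f,s,t\mid f^2=[a,f]=1,\ t^{-1}a^2t=a^3,\ s^{-1}a^2s=a^2f\,}
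\]
is a graph of two-ended groups and is its own core. In any finite quotient $a$ has odd order, hence so does $a^2f$, and hence $f$ is trivial. So this group is not virtually torsion-free.
\end{remark}

\subsection{Graphs of hyperbolic groups}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The group $G$ is finitely presented. We first show that every vertex group $G_v$ of $J$ is hyperbolic. We may assume that $v$ is large; note that all other vertices are rigid.

Suppose that $v$ is rigid. Then $G_v$ lies in a conjugate $H$ of one of the given hyperbolic vertex groups. Since $G_v$ fixes only $v$, this vertex belongs to the minimal $H$-invariant subtree of $J$. So $G_v$ is a vertex group of a finite splitting of $H$ over virtually cyclic, hence quasiconvex, subgroups. By \cite[Proposition 1.2]{Bow98} it is quasiconvex in $H$, and therefore hyperbolic.

Suppose that $v$ is flexible. We must exclude the case where $G_v$ is virtually $\bbZ^2$. In that case $G_v\neq G$, so there is an edge $e$ at $v$. In some splitting of $G$ over virtually cyclic subgroups, $G_v$ preserves a line and fixes no point. The edge groups at $v$ are elliptic on this line, so the edge stabilizers of the line are commensurable with $G_e$. They are thus universally elliptic, and refining $J$ at $v$ contradicts the maximality of $J$. So $G_v$ is quadratically hanging with finite fibre, and in particular hyperbolic.

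Two-ended subgroups of hyperbolic groups have two-ended commensurators, so $(*)$ holds. Next we show that $\MCG(G_v)$ has finite index in the image of $\Out_0(G)$ in $\Out(G_v)$, for each large $v$. Let $\theta \in \Aut(G)$ preserve $G_v$. There is a $\theta$-equivariant map $J\to J$ sending edges to edge paths, and it is onto by minimality. Given an edge $e$ at $v$, choose an edge $e'$ whose image contains $e$. Then $\theta(G_{e'})\le G_e\le\theta(G_v)$, so $G_{e'}$ fixes $v$, and hence some edge $e''$ at $v$. Thus $\theta^{-1}(G_e)$ is commensurable with $G_{e''}$. It follows that $\theta$ permutes the finitely many conjugacy classes of commensurators in $G_v$ of incident edge groups. Each of these commensurators has finite outer automorphism group, by Lemma \ref{lem:embeddings}. So a finite index subgroup of the image acts on all of them by conjugation, as claimed.

By Paulin's theorem and the Rips machine (\cite{Pau91} and \cite[Theorem 9.6]{BF95}; see \cite[Section 5]{Lev05}), a hyperbolic group $G_v$ with $\MCG(G_v)$ infinite has a nontrivial splitting over a virtually cyclic subgroup in which the incident edge groups are elliptic. So $\MCG(G_v)$ is finite for rigid $v$. We take $\Out_2(G)$ to be the preimage under $\eta$ of the product of the groups $\MCG(G_v)$ with $v$ flexible.
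\end{proof}

\section{Decomposing the relative automorphism group}\label{sec:cores}

In this section we remove the edges of a tree one conjugacy class of stabilizers at a time, and apply Theorem \ref{thm:sequence} at each step with equality as the admissible relation.

\subsection{Collapsing edges}

\begin{prop}\label{prop:collapse}
Let $\cF$ be a $G$-invariant set of edges of a $G$-tree $T$. Suppose that no stabilizer of an edge outside $\cF$ fixes an edge of $\cF$. Let $T'$ be obtained by collapsing the edges outside $\cF$, and let $T_u\subseteq T$ be the preimage of a vertex $u$ of $T'$. Then restriction gives an exact sequence
\[
1\to\outrel G{T'}\to\outrel GT\to\prod_{u\in V(T'/G)}\outrel{G_u}{T_u}\to1.
\]
\end{prop}
\begin{proof}
If $T_u$ is a point, its factor is trivial. Otherwise, the stabilizer of each edge of $T_u$ fixes only $u$ in $T'$. Fix a vertex $v\in T_u$, and represent a class in $\outrel GT$ by an automorphism $\theta$ that is the identity on $G_v$. For $w\in T_u$, let $x_w$ be any element such that $\theta=\ad_{x_w}$ on $G_w$. If $e=[w,w']$ is an edge of $T_u$, then $\theta(G_e)=G_{x_we}=G_{x_{w'}e}$ fixes a single vertex of $T'$, so $x_wu=x_{w'}u$. We may take $x_v=1$, so by connectedness every $x_w$ lies in $G_u$.

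For $g\in G_u$, the element $\theta(g)g^{-1}$ is a valid choice of $x_{gv}$, so $\theta(g)\in G_u$. The same applies to $\theta^{-1}$. Hence $\theta$ restricts to an element of $\autrel{G_u}{T_u}$. The representative $\theta$ is unique up to conjugation by the centralizer of $G_v$, which lies in $G_u$. So restriction is a well-defined homomorphism, and its kernel is $\outrel G{T'}$.

Each edge stabilizer of $T'$ at $u$ fixes a vertex of $T_u$, so $\outrel{G_u}{T_u}\le\MCG(G_u)$. Surjectivity follows by extension.
\end{proof}

\subsection{A normal edge group}

Let $N$ act on a tree $Y$ with at least one edge, so that every edge stabilizer equals the same two-ended normal subgroup $C$. Then $Q=N/C$ acts with trivial edge stabilizers. So $Q=Q_1*\dots*Q_p*F_r$, where $Q_i=N_i/C$ and the $N_i$ represent the vertex stabilizers different from $C$. Correspondingly, $N$ is obtained from the amalgam of the $N_i$ over $C$ by adding stable letters $t_1,\dots,t_r$ that normalize $C$.

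\begin{lem}\label{lem:FR}
The natural map $\outrel NY\to\FR(Q)$ has virtually abelian kernel and finite index image.
\end{lem}
\begin{proof}
Since $\Out(C)$ is finite, a finite index subgroup of the kernel is represented by automorphisms that induce the identity on both $C$ and $Q$. Such automorphisms form the abelian group of cocycles $Z^1(Q,Z(C))$.

Let $\omega:Q\to\Out(C)$ be given by conjugation, and let $\beta\in\Aut(Q)$ equal $\ad_{q_i}$ on $Q_i$. Suppose that $\omega\beta=\omega$ and $\omega(q_i)=1$ for all $i$. Lift each $q_i$ to an element $\tilde q_i$ centralizing $C$, and lift $\beta(t_jC)$ to an element $t_j'$ that acts on $C$ as $t_j$ does. Then $\ad_{\tilde q_i}$ on $N_i$ and $t_j\mapsto t_j'$ define an endomorphism of $N$ that is the identity on $C$ and induces $\beta$. It therefore lies in $\autrel NY$.

In general there are finitely many possibilities for the data $\omega\beta$ and $(\omega(q_i))$. If $\beta$ and $\beta'$ have the same data, then $\gamma=\beta'\beta^{-1}$ satisfies $\omega\gamma=\omega$. It acts on $Q_i$ as conjugation by $\gamma(q_i)^{-1}q_i'\in\ker\omega$, so it lifts. Hence the image has finite index.
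\end{proof}

For a $G$-tree $T$, let $\cT(G,T)\le\outrel GT$ be the subgroup generated by the Dehn twists over infinite cyclic subgroups, in splittings where the vertex stabilizers of $T$ are elliptic.

We need the generating set of Fouxe-Rabinovitch \cite{FR41,Gil87}. The automorphisms of $Q$ that act by conjugation on each $Q_i$ are generated by the following ones, each of which fixes the remaining factors and basis elements: conjugating one $Q_i$ by an element of any factor, multiplying one basis element of $F_r$ on either side by another basis element or by an element of some $Q_i$, and inverting one basis element. (This is usually stated for freely indecomposable, non-cyclic $Q_i$. The general case follows by applying it to the factors $Q_i\times\bbZ/2$ and projecting to $Q$.)

\begin{lem}\label{lem:twists}
If $C\cong\bbZ$, then $\cT(N,Y)$ has finite index in $\outrel NY$.
\end{lem}
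\begin{proof}
Call an element of $N$ \emph{even} if it centralizes $C$, and \emph{odd} otherwise. A \emph{frame} is a tuple $(\phi_1,\dots,\phi_p;t_1,\dots,t_r)$, where $\phi_i:N_i\to N$ is the restriction of an inner automorphism and $t_j\in N$, such that the induced map $Q_1*\dots*Q_p*F_r\to Q$ is an isomorphism. The \emph{support} of an entry is $\phi_i(N_i)$ or $\gen{C,t_j}$, and the entry is \emph{odd} if its support contains an odd element. The group $\autrel NY$ acts on frames, with stabilizers of order at most $2$. It therefore suffices to show that the preimage of $\cT(N,Y)$ has a finite set $\Omega$ of orbits of frames.

Consider the following moves on frames.
\begin{enumerate}
\item Replace $\phi_i$ by $\ad_g\phi_i$, or $t_j$ by $gt_j$, or $t_j$ by $t_jg$, where $g$ is in the group generated by $C$ and the supports of the other entries. We say that $\phi_i$ has one \emph{position} and $t_j$ has two.
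\item Replace $\phi_i$ by $\ad_g\phi_i$, where $g\in\phi_i(N_i)$.
\item Replace $t_j$ by $t_j^{-1}$.
\end{enumerate}
Any two frames are connected by moves. Indeed, by the theorem just quoted we may assume that they have the same image in $Q$. They then differ by moves (2), and by moves (1) with $g\in C$.

If $g$ is even, a move (1) or (2) has the same effect as a Dehn twist over $C$, up to an inner automorphism, in the splitting of $N$ that the frame defines. So it acts trivially on $\Omega$. Two moves of the same kind at the same place, both with $g$ odd, differ by a move with $g$ even. Therefore the moves induce the following involutions on subsets of $\Omega$: an involution $m_h$ for each position $h$, defined when some entry other than that of $h$ is odd; an involution $n_i$ from move (2), defined when $\phi_i$ is odd; and an involution $\iota_j$ from move (3).

The $n_i$ commute with all of these. The $\iota_j$ commute with each other, and $\iota_j$ exchanges the two $m_h$ belonging to $t_j$ and commutes with the rest. Also:
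\begin{equation}\label{eq:commute}
\text{$m_h$ and $m_{h'}$ commute whenever some entry other than those of $h$ and $h'$ is odd,}
\end{equation}
because both moves can then be made with the same $g$ from that entry.

If $N$ has no odd element, only the $\iota_j$ occur, and $\Omega$ is finite. Otherwise fix a frame, and call one of its odd entries the \emph{pivot}. Consider the subset of $\Omega$ where the entry in this place is odd. On it, the $n_i$, the $\iota_j$, and the $m_h$ not belonging to the pivot generate a finite group of permutations $\Phi$. Let $\Sigma$ be the $\Phi$-orbit of the class of our frame.

Suppose that another entry $E$ of some frame representing an element of $\Sigma$ is odd. Take an odd $g$ in its support, with $g=t_l$ if $E=t_l$. Conjugating the pivot by $g$ has the same effect on $\Omega$ as conjugating all the other entries by $g^{-1}$, and the latter is achieved by an element of $\Phi$. So conjugating the pivot preserves $\Sigma$. If the pivot is some $\phi_i$, this shows that $\Sigma$ is closed under all moves, and $\Omega=\Sigma$.

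If the pivot is some $t_j$, with positions $h$ and $\bar h$, it shows that $m_hm_{\bar h}$ preserves $\Sigma$ where it is defined. Hence $\Sigma\cup m_h\Sigma$ is closed under $m_h$, $m_{\bar h}$, the $n_i$ and the $\iota_l$. Let $h'$ be any other position, and let $\xi\in\Sigma$. In $m_h\xi$ the pivot is no longer odd, so $m_{h'}$ is defined on $m_h\xi$ only if a third entry is odd. In that case $m_{h'}m_h\xi=m_hm_{h'}\xi\in m_h\Sigma$ by \eqref{eq:commute}. Thus $\Omega=\Sigma\cup m_h\Sigma$ is finite.
\end{proof}

\subsection{The subnormal series}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose first that $gCg^{-1}$ is a proper subgroup of a two-ended group $C$. If $C$ has a normal infinite cyclic subgroup of index $l$, the $l$-th powers generate a fully invariant infinite cyclic subgroup $\gen c$. Then $gcg^{-1}=c^n$ with $|n|=[C:gCg^{-1}]\ge2$. Since $c$ has infinite order, $\gen{c,g^2}\cong\BS(1,n^2)$. This justifies the sufficient condition in the statement.

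We prove both assertions for $\outrel GT$, where $G$ is any group and $T$ is any $G$-tree whose edge stabilizers are two-ended and are not conjugate to proper subgroups of themselves. For (2), we prove that $\cT(G,T)$ has finite index. We use induction on the number of orbits of edges; if there are none, the group is trivial.

An infinite descending chain of edge stabilizers would contain two conjugate terms. So there is an edge stabilizer $C$ that is minimal under inclusion. The set $\cF$ of edges with stabilizer conjugate to $C$ satisfies the hypothesis of Proposition \ref{prop:collapse}, and the inductive hypothesis applies to each action of $G_u$ on $T_u$. In the tree $T'$, nested edge stabilizers are equal, so equality is an admissible relation. There is one orbit of cylinders, represented by the fixed tree $Y$ of $C$, with stabilizer $N=N_G(C)$. Theorem \ref{thm:sequence} gives an exact sequence
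\begin{equation}\label{eq:layer}
\prod_\eps C(P_\eps)\xrightarrow{\tau}\outrel G{T'}\xrightarrow{\sigma}\outrel NY\to1,
\end{equation}
in which $\tau$ has central kernel. Together with Lemma \ref{lem:FR}, this proves (1).

Now assume that the edge stabilizers are cyclic. By refinement, the image of $\cT(G,T)$ in Proposition \ref{prop:collapse} contains $\prod\cT(G_u,T_u)$, which has finite index by induction. Since $\cT(G,T')\le\cT(G,T)$, it remains to show that $\cT(G,T')$ has finite index in $\outrel G{T'}$. By refinement of the tree of cylinders, its image under $\sigma$ contains $\cT(N,Y)$, which has finite index by Lemma \ref{lem:twists}. So it is enough to see that $\cT(G,T')$ contains the image of $\tau$ in \eqref{eq:layer}.

Consider the twist of $\eps$ by $z\in C(P_\eps)$. If $P_\eps=C$, it is a twist over a cyclic group. Otherwise $P_\eps$ fixes only one vertex of $Y$, so $z\in Z(P_\eps)$. Refine the tree of cylinders at the vertex $Y$, using the tree $Y$ itself. Then $\eps$ ends at a vertex with group $P_\eps$, and all other edges at that vertex have group $C$. By the vertex relation, our twist is a product of twists of those edges.
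\end{proof}

\section{An automorphism that is not a product of Dehn twists}\label{sec:rot}

Let $G$ be the group of Theorem \ref{thm:E}. We write its relations as $t_i^{-1}a^{p_i}t_i=a^{p_im_i}$, where
\[
(p_1,p_2,p_3)=(2,3,5),\qquad(m_1,m_2,m_3)=(x,xy,y),\qquad x=30\cdot7,\quad y=30\cdot11.
\]
We use a specialization of the Jacobian matrix of Fox's calculus \cite{Fox53}. Using loops in a real matrix group to obstruct products of elementary matrices is a classical idea from algebraic $K$-theory; see \cite[\S7]{Mil71}.

\subsection{The rotation number}

Let $T$ be the Bass-Serre tree of the presentation, and let $o$ be the vertex with stabilizer $\gen a$. Since $a^2$ is conjugate to a proper power of itself, $a$ is elliptic in every $G$-tree. In particular $T$ is a JSJ tree, and every automorphism sends $a$ to an elliptic element. As $a$ fixes no edge of $T$, the group $\gen a$ is a maximal elliptic subgroup and is its own normalizer. So each outer class contains an automorphism $\theta$ with $\theta(a)=a^{\pm1}$, unique up to conjugation by a power of $a$. We call such a $\theta$ \emph{normalized}.

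Let $\Delta:G\to\bbQ_{>0}$ be the modular homomorphism, given by $\Delta(a)=1$ and $\Delta(t_i)=m_i$. For each $g$ we have $g^{-1}a^ng=a^{n\Delta(g)}$ for all sufficiently divisible $n$. Therefore $\Delta$ is invariant under all automorphisms. Define $\ell(g)=j+k$, where $\Delta(g)=x^jy^k$.

Let $d$ be the map from $G$ to row vectors in $\bbZ[s^{\pm1}]^3$ defined by
\[
d(gh)=d(g)+s^{\ell(g)}d(h),\qquad d(a)=0,\qquad d(t_i)=e_i.
\]
It factors through the free group $G/\gen{\!\gen a\!}$. For $\theta\in\Aut(G)$, let $K_\theta$ be the matrix with rows $d(\theta(t_i))$. Checking on generators gives $d(\theta(g))=d(g)K_\theta$, so $K_{\theta\theta'}=K_{\theta'}K_\theta$.

Consider the columns $b=(1,1+s,1)^{\mathsf T}$ and $c=(1,1,0)^{\mathsf T}$. We have $d(g)b=(s^{\ell(g)}-1)/(s-1)$, so $K_\theta b=b$. At $s=1$, the number $d(g)c$ is the exponent of $x$ in $\Delta(g)$, so $K_\theta(1)c=c$. Let $M_\theta$ be the $2\times2$ matrix induced by $K_\theta$ on columns modulo $b$, in the coordinates
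\[
(f_1,f_2,f_3)\mapsto(f_1-f_3,\ f_2-(1+s)f_3).
\]
In these coordinates $c=(1,1)^{\mathsf T}$, and $M_\theta(1)c=c$. If $\ell(h)=0$, a direct computation gives $K_{\ad_h}=I+(1-s)\,b\,d(h)$. Hence
\begin{equation}\label{eq:ad}
M_{\ad_h}=I\qquad\text{whenever }\ell(h)=0.
\end{equation}

\begin{lem}\label{lem:poly}
If $\theta$ is normalized, then $K_\theta$ has entries in $\bbZ[s]$ and $K_\theta(0)=I$.
\end{lem}
\begin{proof}
Let $g=\theta(t_i)$. Since $g^{-1}a^{p_i}g\in\gen a$, the element $a^{p_i}$ fixes the segment $[o,go]$ of $T$. Each edge of this segment has the form $[ho,ht_lo]$, with stabilizer $h\gen{a^{p_l}}h^{-1}$. Reading a reduced word for $g$, we see that $d(g)$ is the sum over these edges of the terms $\pm s^{\ell(h)}e_l$. For each such edge $h^{-1}a^{p_i}h\in\gen{a^{p_l}}$, so $p_i\Delta(h)/p_l$ is an integer. Write $\Delta(h)=x^jy^k$. Looking at the primes $7$ and $11$, we get $j,k\ge0$. If $j=k=0$, then $p_l$ divides $p_i$, so $l=i$. Thus $K_\theta$ is polynomial and $K_\theta(0)$ is diagonal. Since $K_\theta(0)$ fixes $b(0)=(1,1,1)^{\mathsf T}$, it is the identity.
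\end{proof}

Let $\theta$ be normalized. Lemma \ref{lem:poly}, applied to $\theta$ and $\theta^{-1}$, shows that $M_\theta$ is a path $[0,1]\to\mathrm{GL}_2(\bbR)$ starting at $I$. So $s\mapsto M_\theta(s)c$ is a loop in $\bbR^2\setminus\{0\}$.

\begin{defn}
The \textbf{rotation number} $\rot(\theta)\in\bbZ$ is the winding number of this loop about the origin.
\end{defn}

\begin{prop}\label{prop:rot}
The rotation number defines a homomorphism $\Out(G)\to\bbZ$ that vanishes on all Dehn twists.
\end{prop}
\begin{proof}
Let $M$ and $M'$ be the paths of two normalized automorphisms, and consider the map $(s,s')\mapsto M(s)M'(s')c$ on the unit square. Along the diagonal it is the loop of the product $MM'$. Along the sides $s=0$ and $s'=1$ it gives the loops of $M'$ and of $M$. So $\rot$ is additive, and by \eqref{eq:ad} it descends to $\Out(G)$.

Let $D$ be a twist by $z\in C_A(C)$ in a splitting $A*_CB$ or $A*_C$. We may assume that the splitting is nontrivial, since otherwise $D$ is inner. Let $o'$ be a vertex of its tree fixed by $a$. For each $g$, some nontrivial power of $a$ fixes $[o',go']$, and these segments cover the tree. So $C$ contains a nontrivial power of $a$. As $z$ centralizes it, $\ell(z)=0$.

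The map $\delta(g)=d(D(g))-d(g)=d(g)(K_D-I)$ satisfies the same product rule as $d$, and it vanishes on $A$. In the amalgam case $\delta(g)=(1-s^{\ell(g)})d(z)$ for $g\in B$, and in the HNN case $\delta(t)=d(z)$. So all values of $\delta$, and in particular the rows of $K_D-I$, are multiples of $d(z)$. Since $d(z)(K_D-I)=\delta(z)=0$, we get $(K_D-I)^2=0$.

Write $a=ga_0g^{-1}$ with $a_0$ in a vertex group of the splitting. Then $D(a)=hah^{-1}$, where $h=D(g)z'g^{-1}$ and $z'\in\{1,z\}$. We have $\ell(h)=0$. By \eqref{eq:ad}, the normalized automorphism $\theta=\ad_h^{-1}\circ D$ has $M_\theta=M_D$. Thus $M_\theta(s)$ is unipotent for all $s\in[0,1]$, and never sends $c$ to a negative multiple of $c$. The loop misses a ray from the origin, so $\rot(\theta)=0$.
\end{proof}

\subsection{An automorphism with rotation number one}

For a permutation $(p,p',p'')$ of $(2,3,5)$, let
\[
G(p,p',p'')=\gen{\,a,u,w,v\mid u^{-1}a^pu=a^{px},\ \ w^{-1}a^{p'}w=a^{p'xy},\ \ v^{-1}a^{p''}v=a^{p''y}\,}.
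\]
Thus $G=G(2,3,5)$, with $(t_1,t_2,t_3)=(u,w,v)$.

\begin{lem}\label{lem:rho}
The assignment
\[
\rho:\quad a\mapsto a,\qquad u\mapsto wv^{-1},\qquad w\mapsto vwv^{-1},\qquad v\mapsto uv^2w^{-1}
\]
defines an isomorphism $G(p',p'',p)\to G(p,p',p'')$.
\end{lem}
\begin{proof}
We use slide moves. Let $t,t'$ be distinct stable letters with relations $t^{-1}a^qt=a^{qm}$ and $t'^{-1}a^{q'}t'=a^{q'm'}$, where $q'$ divides $m$. Given the second relation, the first is equivalent to $(tt')^{-1}a^q(tt')=a^{qmm'}$. So replacing $t$ by $tt'$ is a Tietze transformation that keeps $q$ and changes $m$ to $mm'$, and it can be reversed. The divisibility condition always holds below, because $30$ divides both $x$ and $y$.

In $G(p,p',p'')$, replace $u$ by $uv$ and $w$ by $wv^{-1}$. The stable letters $wv^{-1},\,uv,\,v$ now have parameters $(q,m)$ equal to $(p',x),\,(p,xy),\,(p'',y)$. Next replace $v$ by $v(wv^{-1})$ and $uv$ by $uv(wv^{-1})^{-1}$. The stable letters $wv^{-1},\,vwv^{-1},\,uv^2w^{-1}$ have parameters $(p',x),\,(p'',xy),\,(p,y)$. This is the presentation of $G(p',p'',p)$.
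\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By Lemma \ref{lem:rho}, the composition
\[
G(2,3,5)\xrightarrow{\rho}G(5,2,3)\xrightarrow{\rho}G(3,5,2)\xrightarrow{\rho}G(2,3,5)
\]
is an automorphism $\theta$ of $G$. It fixes $a$, so its class lies in $\outr G$. By Proposition \ref{prop:rot}, it suffices to show that $\rot(\theta)=1$.

We have $K_\theta=K_\rho^3$ and $M_\theta=R^3$, where $K_\rho$ has rows $d(\rho(u)),d(\rho(w)),d(\rho(v))$ and $R$ is the matrix it induces modulo $b$. Writing $q=1+s$, we find
\[
K_\rho=\begin{pmatrix}0&1&-s\\0&s&1-s^2\\1&-s&s+s^2\end{pmatrix},\qquad
R=\begin{pmatrix}-1&q\\-q&q^2-1\end{pmatrix}.
\]
The matrix $R$ has determinant $1$ and trace $\kappa=q^2-2$. By the Cayley-Hamilton theorem, $R^3=(\kappa^2-1)R-\kappa I$. Since $Rc=(q-1,\,q^2-q-1)^{\mathsf T}$, we obtain
\[
\det(c,R^3c)=(\kappa^2-1)\,q\,(q-2).
\]
This is positive for $1<q<\sqrt3$ and negative for $\sqrt3<q<2$. At $q=\sqrt3$ we have $R^3=-I$, and at $q=1$ and $q=2$ we have $R^3c=c$. So the loop travels from $c$ to $-c$ in the open half-plane to the left of the line $\bbR c$, and returns to $c$ in the open half-plane to the right. Its winding number is $1$.
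\end{proof}

\end{document}
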